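\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}

\begin{document}

\title[A hyperbolic Alexandrov-Fenchel inequality]{A short proof of a hyperbolic Alexandrov-Fenchel inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Ge, Wang and Wu,
\[
\int_\Sigma \s_4\, d\mu\ge C_{n-1}^4\omega_{n-1}\left\{\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac12}+\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac12\frac{n-5}{n-1}}\right\}^2,
\]
and of its equality case, for horospherically convex hypersurfaces in $\HH^n$, $n\ge5$. Instead of a parabolic flow, the proof uses a linear elliptic equation, parallel hypersurfaces and the classical isoperimetric inequality. A supplement, based on Gerhardt's flow, covers star-shaped two-convex hypersurfaces in $\HH^5$.
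\end{abstract}

\maketitle

\section{Introduction}

Throughout, a hypersurface $\Sigma$ is smooth, closed, connected and embedded. We write $|\Sigma|$ for its area, $\kappa_1,\dots,\kappa_{n-1}$ for its principal curvatures and $\s_k$ for their $k$-th elementary symmetric function. Further, $C_{n-1}^k=\binom{n-1}{k}$, and $\omega_{n-1}$ is the area of the unit sphere in $\R^n$. For convex $\Sigma\subset\R^n$, the Alexandrov-Fenchel inequalities \cite{Schneider} say that the sequence $\int_\Sigma\s_k/C_{n-1}^k$ is log-concave. Its last term is always $\omega_{n-1}$, and therefore
\[
\int_\Sigma\s_k\,d\mu\ge C_{n-1}^k\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-1-k}{n-1}}.
\]

In the hyperbolic space $\HH^n$ the last term is no longer constant. The sharp inequality for $k=2$ was found by Li-Wei-Xiong \cite{LWX}, and the one for $k=4$ by Ge-Wang-Wu \cite{GWW1}. Call $\Sigma\subset\HH^n$ \emph{horospherically convex} if all $\kappa_i\ge1$, \emph{two-convex} if $\s_1\ge0$ and $\s_2\ge0$, and \emph{star-shaped} if it is a smooth radial graph over a geodesic sphere.

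\begin{thm}[Ge-Wang-Wu]\label{main}
Suppose that $n\ge5$ and $\Sigma\subset\HH^n$ is horospherically convex, or that $n=5$ and $\Sigma$ is star-shaped and two-convex. Then
\begin{equation}\label{AF}
\int_\Sigma \s_4\, d\mu\ge C_{n-1}^4\omega_{n-1}\left\{\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac12}+\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac12\frac{n-5}{n-1}}\right\}^2,
\end{equation}
with equality exactly for geodesic spheres.
\end{thm}

The proof in \cite{GWW1} combines Gerhardt's inverse curvature flow \cite{Gerhardt}, a tensor maximum principle, an expansion of the curvature at infinity, a fully nonlinear Sobolev inequality from conformal geometry, and the result of \cite{LWX}. The horospherically convex case is also contained in several more general theorems. Those of Ge-Wang-Wu \cite{GWW2}, Wang-Xia \cite{WX}, Hu-Li \cite{HL}, Hu-Li-Wei \cite{HLW} and Luo-Wei-Zhang-Zhou \cite{LWZZ} rest on the long-time behavior of a nonlinear parabolic flow, along which a convexity condition has to be preserved. Very recently Wei-Zhang \cite{WZ} treated all convex bodies, by analyzing the support measures of a possibly nonsmooth minimizer and using a previously known family of quermassintegral inequalities.

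The purpose of this paper is to give a simpler proof of Theorem \ref{main}. Set
\[
m=n-1,\quad \omega=\omega_{n-1},\quad p_k=\frac{\s_k}{C_m^k},\quad I_k=\int_\Sigma p_k\,d\mu,\quad \rho=\left(\frac{|\Sigma|}{\omega}\right)^{\frac1m},
\]
and consider
\begin{equation}\label{Q}
Q_k(\Sigma)=\rho^2\left\{\left(\frac{I_k}{I_0}\right)^{\frac2k}-1\right\}.
\end{equation}
A geodesic sphere of radius $r$ has $\rho=\sinh r$ and $\kappa_i=\coth r$, hence $Q_k=1$. For horospherically convex $\Sigma$, inequality \eqref{AF} reads $Q_4\ge1$.

There are three steps. First, by solving a linear equation on $\Sigma$ and integrating by parts, we show that $I_0,\dots,I_m$ is still log-concave (Proposition \ref{key}). Second, we deduce that $Q_4$ does not increase along the outer parallel hypersurfaces if $n>5$. Third, if $Q_4(\Sigma)$ were less than $1$, the distant parallel hypersurfaces would violate the isoperimetric inequality. For $n=5$ the same steps apply to $Q_2$, and, as in \cite{GWW1}, the Gauss-Bonnet-Chern formula turns $Q_2\ge1$ into \eqref{AF}.

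Thus the horospherically convex case needs no parabolic equation, in any dimension. Gerhardt's theorem is used only for star-shaped two-convex hypersurfaces in $\HH^5$, whose parallel hypersurfaces can be singular. There \cite{GWW1} quotes \cite{LWX}. We include a proof, which follows the monotonicity argument of \cite{LWX} but replaces the expansion at infinity and the sharp Sobolev inequality by the third step above.

Several of the ideas have earlier sources. The first log-concavity inequality, $I_1^2\ge I_0I_2$, is equivalent to an inequality of Perez, whose proof follows the almost-Schur lemma of De Lellis-Topping; see \cite{DLT,CZ}. Our first step extends that argument to higher order, on the pattern of the Hodge index theorem; compare the Bochner method of Shenfeld-van Handel \cite{SvH}. Quadratic inequalities for \emph{weighted} curvature integrals were obtained by Li-Xia \cite{LX} and, for all orders and for shifted curvatures, by Xu \cite{Xu} through Euclidean mixed volumes. See also Bi-Hu \cite{BH}, where such an inequality is applied along parallel domains. Nat\'ario \cite{Natario} and Wei-Xiong \cite{WeiXiong} derived other curvature inequalities by applying the isoperimetric inequality to parallel hypersurfaces.

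Section 2 lists the standard facts that we use. Section 3 carries out the three steps and proves Theorem \ref{main}.

\section{Preliminaries}

From now on $m\ge4$. For a symmetric $m\times m$ matrix $A$ with eigenvalues $\lambda_i$ we have, in terms of the generalized Kronecker symbol,
\[
p_k(A)=\frac{(m-k)!}{m!}\,\delta^{i_1\cdots i_k}_{j_1\cdots j_k}A_{i_1j_1}\cdots A_{i_kj_k},\qquad p_0=1,
\]
and
\begin{gather}
p_k(A+s\,\mathrm{Id})=\sum_{j=0}^kC_k^j\,s^{k-j}p_j(A),\label{shift}\\
p_1^2-p_2=\frac1{m^2(m-1)}\sum_{i<j}(\lambda_i-\lambda_j)^2.\label{umb}
\end{gather}
On the cone $\Gamma_k^+=\{p_1>0,\dots,p_k>0\}$, the function $p_k^{1/k}$ is concave and its derivative is positive definite \cite{CNS}. By \eqref{umb} and Newton's inequality $p_1p_3\le p_2^2$,
\begin{equation}\label{NM}
p_1\ge p_2^{1/2},\qquad p_3\le p_2^{3/2}\qquad\text{on }\Gamma_2^+.
\end{equation}

Let $\Sigma=\partial\Omega\subset\HH^n$ have induced metric $g$, outer unit normal $\nu$ and second fundamental form $h$. Under a variation with velocity $F\nu$ one has \cite{Reilly}
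\begin{equation}\label{var}
I_k'=\int_\Sigma\big((m-k)p_{k+1}+kp_{k-1}\big)F\,d\mu,\qquad 0\le k\le m,
\end{equation}
where $p_{-1}=p_{m+1}=0$. Since $|\Omega|'=\int_\Sigma F\,d\mu$, the quantity $J=|\Sigma|-m|\Omega|$ satisfies
\begin{equation}\label{varJ}
J'=m\int_\Sigma(p_1-1)F\,d\mu.
\end{equation}

The isoperimetric inequality in $\HH^n$ \cite{Schmidt} states that $|\Omega|$ is at most the volume of the ball with boundary area $|\Sigma|$. This volume is $\omega\int_0^\rho s^m(1+s^2)^{-1/2}ds$. Hence $J>0$ and, as $\rho\to\infty$,
\begin{equation}\label{iso}
J\ge m\omega\int_0^\rho s^{m-1}\Big(1-\frac{s}{\sqrt{1+s^2}}\Big)ds=\Big(\frac{m\omega}{2(m-2)}+o(1)\Big)\rho^{m-2}.
\end{equation}

A horospherically convex $\Sigma$ bounds a convex body \cite{dCW}. So it is star-shaped, and its outer parallel hypersurfaces at distance $t\ge0$ are smooth and embedded. They move with speed $F=1$. They are again horospherically convex, because their principal curvatures are
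\[
\frac{\kappa_i\cosh t+\sinh t}{\cosh t+\kappa_i\sinh t}\ge1.
\]

The last fact is needed only for the two-convex case. It is \cite[Theorem 1.1]{Gerhardt} for the curvature function $mp_2^{1/2}$, with time rescaled by the factor $m$.

\begin{prop}[Gerhardt]\label{ger}
If $\Sigma$ is star-shaped with $p_1,p_2>0$, then the flow with velocity $p_2^{-1/2}\nu$ starting from $\Sigma$ exists for all $t\ge0$. Its leaves are star-shaped, have $p_1,p_2>0$, and satisfy $|h-g|\le Ce^{-t}$.
\end{prop}

\section{The Alexandrov-Fenchel inequality in $\HH^n$}

For horospherically convex $\Sigma$ put
\[
x_j=\frac{I_j}{I_{j-1}}\quad(1\le j\le m),\qquad Z_k=\Big(\frac{I_k}{I_0}\Big)^{\frac2k}=(x_1\cdots x_k)^{\frac2k}.
\]
Since all $\kappa_i\ge1$, we have $p_j\ge p_{j-1}$ and so $x_j\ge1$.

\begin{lemm}\label{evol}
Along the outer parallel hypersurfaces, $\rho'=x_1\rho$ and, for $1\le k<m$,
\begin{equation}\label{dQ}
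Q_k'=2\rho^2Z_k\left\{\Big(\frac1{x_k}-\frac{x_1}{Z_k}\Big)-\frac{m-k}{k}(x_1-x_{k+1})\right\}.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{var}, $I_0'/I_0=mx_1$ and $I_k'/I_k=(m-k)x_{k+1}+k/x_k$. Hence $\rho'=x_1\rho$ and
\[
\frac{Z_k'}{2Z_k}=\frac{m-k}{k}x_{k+1}+\frac1{x_k}-\frac mkx_1.
\]
Now differentiate $Q_k=\rho^2(Z_k-1)$.
\end{proof}

To find the sign of \eqref{dQ} we have to compare the ratios $x_j$. This is the main step.

\begin{prop}\label{key}
Let $\Sigma$ be horospherically convex and $D_k=I_k^2-I_{k-1}I_{k+1}$. Then
\[
0\le D_1\le D_2\le\dots\le D_{m-1}.
\]
If $D_1=0$, then $\Sigma$ is a geodesic sphere.
\end{prop}

\begin{proof}
We begin with the shifted second fundamental form.

\medskip
\noindent{\bf Claim.} \emph{Let $c<1$, $A=h-cg$ and $u_j=\int_\Sigma p_j(A)\,d\mu$. Then $u_{k-2}u_k\le u_{k-1}^2$ for $2\le k\le m$.}
\medskip

The tensor $A$ is positive definite and satisfies the Codazzi equation. In an orthonormal frame, define a symmetric bilinear form on symmetric $2$-tensors by
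\[
P(B,C)=P^{ir}_{js}B_{ij}C_{rs},\qquad
P^{ir}_{js}=\frac{(m-k)!}{m!}\,\delta^{i\,r\,i_3\cdots i_k}_{j\,s\,j_3\cdots j_k}A_{i_3j_3}\cdots A_{i_kj_k}.
\]
The first and second derivatives of $p_k$ at $A$ in the direction $B$ are $kP(B,A)$ and $k(k-1)P(B,B)$. Thus, by \eqref{shift},
\[
P(A,A)=p_k(A),\qquad P(g,A)=p_{k-1}(A),\qquad P(g,g)=p_{k-2}(A),
\]
and the concavity of $p_k^{1/k}$ gives
\begin{equation}\label{conc}
P(A,A)P(B,B)\le P(B,A)^2\qquad\text{for every symmetric }B.
\end{equation}

The Kronecker symbol is skew in its upper indices, so the Codazzi equation gives $\nabla_iP^{ir}_{js}=0$. For the same reason, for every function $f$,
\begin{equation}\label{div}
P(\nabla^2f,C)=\nabla_i\big(P^{ir}_{js}C_{rs}f_j\big)\qquad\text{if }C=A\text{ or }C=g.
\end{equation}
At a given point choose a principal frame. Then $P^{ir}_{js}=b_{ir}(\delta_{ij}\delta_{rs}-\delta_{is}\delta_{rj})$. Here, for $i\ne r$, the number $b_{ir}=b_{ri}$ is a positive multiple of $\s_{k-2}$ of the eigenvalues of $A$ other than the $i$-th and the $r$-th, so $b_{ir}>0$. The Ricci identity and the Gauss equation give
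\[
(\nabla_i\nabla_r-\nabla_r\nabla_i)f_s=(\kappa_i\kappa_r-1)(f_r\delta_{is}-f_i\delta_{rs}).
\]
One integration by parts therefore yields
\begin{equation}\label{boch}
\begin{split}
\int_\Sigma P(\nabla^2f,\nabla^2f)\,d\mu
&=-\frac12\int_\Sigma P^{ir}_{js}\,f_j\,(\nabla_i\nabla_r-\nabla_r\nabla_i)f_s\,d\mu\\
&=\int_\Sigma\sum_{i\ne r}b_{ir}(\kappa_i\kappa_r-1)f_i^2\,d\mu\ \ge\ 0.
\end{split}
\end{equation}

Now let $\lambda=u_{k-1}/u_k$ and consider the linear equation
\[
P(\nabla^2f,A)=\lambda p_k(A)-p_{k-1}(A).
\]
The operator is elliptic because $A>0$, and it has divergence form by \eqref{div}. The right side has integral zero. As $\Sigma$ is closed and connected, there is a smooth solution $f$. For $B=g+\nabla^2f$, the equation and \eqref{conc} give
\begin{equation}\label{point}
P(B,A)=\lambda p_k(A),\qquad P(B,B)\le\lambda^2p_k(A).
\end{equation}
Integrate the inequality. The cross term vanishes by \eqref{div}, and so
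\begin{equation}\label{int}
u_{k-2}+\int_\Sigma P(\nabla^2f,\nabla^2f)\,d\mu\le\lambda^2u_k=\frac{u_{k-1}^2}{u_k}.
\end{equation}
Together with \eqref{boch}, this proves the Claim.

\medskip
\noindent\emph{The inequalities for $D_k$.} Let $U\subset\Sigma$ be the open set where all $\kappa_i>1$. It is not empty: at a point of $\Sigma$ at maximal distance $R$ from a fixed point, $\kappa_i\ge\coth R$. Hence the numbers $q_j=\int_\Sigma p_j(h-g)\,d\mu$ are positive. Letting $c\to1$ in the Claim, we see that $q=(q_0,\dots,q_m)$ is log-concave.

For a finite positive log-concave sequence $w$, put $d_j(w)=w_j^2-w_{j-1}w_{j+1}\ge0$, and let $Sw$ be the sequence $(Sw)_j=w_j+w_{j+1}$, which has one term less. The ratios $w_{j+1}/w_j$ do not increase, so
\[
d_j(Sw)=d_j(w)+d_{j+1}(w)+(w_jw_{j+1}-w_{j-1}w_{j+2})\ge d_j(w).
\]
Thus $S$ preserves log-concavity and does not decrease $d_1$. By \eqref{shift},
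\begin{equation}\label{binom}
I_k=\sum_{j=0}^kC_k^jq_j=(S^kq)_0.
\end{equation}
With $w=S^{k-1}q$, the numbers $I_{k-1},I_k,I_{k+1}$ are $w_0$, $w_0+w_1$, $w_0+2w_1+w_2$. Hence $D_k=d_1(S^{k-1}q)$, which is nonnegative and nondecreasing in $k$.

\medskip
\noindent\emph{The case $D_1=0$.} Take $c=0$ and $k=2$ in the proof of the Claim. By \eqref{int}, equality holds in \eqref{boch} and everywhere in \eqref{point}. The first fact gives $\nabla f=0$, hence $B=g$, on $U$. The second then gives $p_1=\lambda p_2$ and $1=\lambda^2p_2$ on $U$. By \eqref{umb}, $h=\lambda^{-1}g$ on $U$. It follows that $\lambda^{-1}>1$ and that $U=\{h=\lambda^{-1}g\}$ is closed. So $U=\Sigma$, and $\Sigma$ is a closed totally umbilical hypersurface, that is, a geodesic sphere.
\end{proof}

\begin{thm}\label{mono}
Let $k\in\{2,4\}$, $k<m$, and let $\Sigma$ be horospherically convex. Then $Q_k'\le0$ along the outer parallel hypersurfaces $\Sigma_t$. The inequality is strict unless $\Sigma_t$ is a geodesic sphere.
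\end{thm}

\begin{proof}
Since $D_j=I_jI_{j-1}(x_j-x_{j+1})$, Proposition \ref{key} gives $x_1\ge x_2\ge\dots\ge x_m$, with $x_1>x_2$ unless $\Sigma_t$ is a geodesic sphere. It is therefore enough to bound the expression in braces in \eqref{dQ} from above by $-\frac14(x_1-x_3)$.

For $k=2$ we have $Z_2=x_1x_2$, and the expression equals $-\frac{m-2}2(x_1-x_3)$.

For $k=4$ put $\theta=(x_3x_4)^{-1/2}$. Then $x_1/Z_4\ge\theta$, and $D_4\ge D_3$ means that $x_4-x_5\ge\theta^2(x_3-x_4)$. Using $x_4\ge1$ and, twice, the inequality of arithmetic and geometric means, we get
\[
\frac1{x_4}-\frac{x_1}{Z_4}\le\theta\,\frac{\sqrt{x_3x_4}-x_4}{x_4}\le\frac\theta2(x_3-x_4)\le\frac{1+\theta^2}4(x_3-x_4)\le\frac{x_3-x_5}4.
\]
As $m\ge5$, the remaining term is at most $-\frac14(x_1-x_5)$. Adding the two bounds finishes the proof.
\end{proof}

\begin{thm}\label{lower}
Let $k\in\{2,4\}$, $k<m$, and let $\Sigma$ be horospherically convex. Then $Q_k(\Sigma)\ge1$, with equality only for geodesic spheres.
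\end{thm}

\begin{proof}
Let $\gamma=Q_k(\Sigma)$. Along the parallel hypersurfaces $\Sigma_t$ we have $\rho'=x_1\rho\ge\rho$, so $\rho$ increases to infinity. By \eqref{binom}, $I_k\ge q_0+kq_1=I_0+k(I_1-I_0)$. With Theorem \ref{mono} this gives
\[
1+k(x_1-1)\le\frac{I_k}{I_0}\le(1+\gamma\rho^{-2})^{\frac k2},
\]
so $x_1-1\le(\frac\gamma2+o(1))\rho^{-2}$. By \eqref{varJ},
\[
\frac{dJ}{d\rho}=m\omega\rho^{m-1}\,\frac{x_1-1}{x_1}\le\Big(\frac{m\omega\gamma}2+o(1)\Big)\rho^{m-3}.
\]
Hence $J\le\big(\frac{m\omega\gamma}{2(m-2)}+o(1)\big)\rho^{m-2}$, and \eqref{iso} forces $\gamma\ge1$.

If $\Sigma$ is not a geodesic sphere, then $Q_k(\Sigma)>Q_k(\Sigma_t)\ge1$ for $t>0$, by Theorem \ref{mono} and the inequality just proved.
\end{proof}

The next proposition, a case of the inequality of Li-Wei-Xiong \cite{LWX}, serves only for the two-convex part of Theorem \ref{main}.

\begin{prop}\label{two}
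If $\Sigma\subset\HH^5$ is star-shaped and two-convex, then $Q_2(\Sigma)\ge1$, with equality only for geodesic spheres.
\end{prop}

\begin{proof}
Here $m=4$ and $Q_2=L/(\omega\rho^2)$, where $L=I_2-I_0$. By \eqref{var},
\begin{equation}\label{varL}
L'=2\int_\Sigma(p_3-p_1)F\,d\mu,\qquad I_0'=4\int_\Sigma p_1F\,d\mu.
\end{equation}

Assume first that $p_1,p_2>0$, and run the flow of Proposition \ref{ger}. Put $E=\int(p_1p_2^{-1/2}-1)\,d\mu\ge0$. From \eqref{NM}, \eqref{varJ}, \eqref{varL} and $1-p_2^{-1/2}\le\frac12(p_2-1)$ we obtain
\[
I_0'=4(I_0+E),\qquad L'\le2(L-E),\qquad J'\le4E+2L.
\]
By \eqref{umb} and Proposition \ref{ger}, $E\le Ce^{-2t}I_0$. Hence $\rho(0)e^t\le\rho(t)\le Ce^t$, and $\varepsilon=e^{-2t}E$ is bounded. With $y=e^{-2t}L$ we have
\[
y'\le-2\varepsilon\le0,\qquad J'\le e^{2t}(4\varepsilon+2y).
\]
If $y$ tended to $-\infty$, so would $J$, contrary to $J>0$. Therefore $\int_0^\infty\varepsilon\,dt<\infty$, and $\int_0^te^{2(s-t)}\varepsilon(s)\,ds\to0$ by dominated convergence. Since $y\le L(0)$, it follows that $J\le(L(0)+o(1))e^{2t}$. On the other hand \eqref{iso} gives $J\ge(\omega\rho(0)^2+o(1))e^{2t}$. Thus $Q_2(\Sigma)\ge1$.

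Next let only $p_1,p_2\ge0$. Use the Poincar\'e ball centered at the point about which $\Sigma$ is star-shaped. If $\kappa_i^e$ and $N$ are the Euclidean principal curvatures and outer unit normal at $z\in\Sigma$, then $\kappa_i=\frac12(1-|z|^2)\kappa_i^e+z\cdot N$ and $z\cdot N>0$. For $s>1$ close to $1$, the Euclidean dilate $s\Sigma$ therefore has the hyperbolic principal curvatures
\[
\alpha\kappa_i+(s-\alpha)\,z\cdot N,\qquad\alpha=\frac{1-s^2|z|^2}{s(1-|z|^2)}\in(0,1).
\]
By \eqref{shift} it has $p_1,p_2>0$. Letting $s\to1$ gives $Q_2(\Sigma)\ge1$.

For the equality case we use a device of Guan-Li \cite{GL}. Let $Q_2(\Sigma)=1$, so that $I_2>0$. The open set $W=\{p_1>0,\ p_2>0\}$ contains every point of $\Sigma$ farthest from the center. Small variations with compact support in $W$ keep $\Sigma$ star-shaped and two-convex, so $Q_2$ is stationary under them. By \eqref{varL} this means that $p_3=(I_2/I_0)p_1$ on $W$. By \eqref{NM}, $p_3\le p_2^{3/2}\le p_1p_2$ there, and so $p_2\ge I_2/I_0$ on $W$. Hence $W$ is closed, and $W=\Sigma$. Since $I_2/I_0$ is the mean value of $p_2$, all these inequalities are equalities. Thus $p_1^2=p_2$, and $\Sigma$ is a geodesic sphere by \eqref{umb}.
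\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{AF} says that $I_4\ge\omega\rho^m(1+\rho^{-2})^2$, and geodesic spheres give equality. For $n>5$ the theorem is therefore Theorem \ref{lower} with $k=4$.

Let $n=5$. By \eqref{var}, the derivative of $I_4-2I_2+I_0$ vanishes under every variation. We can deform $\Sigma$ through radial graphs to a geodesic sphere, on which this quantity equals $\omega$. This gives the Gauss-Bonnet-Chern formula $I_4-2I_2+I_0=\omega$, that is,
\[
I_4=\omega\big(\rho^4+2\rho^2Q_2+1\big).
\]
So \eqref{AF} is equivalent to $Q_2\ge1$, with the same equality cases. Theorem \ref{lower} with $k=2$ now settles the horospherically convex case, and Proposition \ref{two} settles the star-shaped two-convex case.
\end{proof}

\end{document}
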